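\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
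\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title{Negative moments and the full range of analyticity\\ of 3D Brownian intersection exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z_n$ be the conditional probability that a Brownian motion in $\Rb^3$ avoids $k$ independent Brownian paths up to radius $e^n$. We show that there is a number $\lambda_c\in(-1,0)$, independent of $k$, such that $\Eb[Z_n^\lambda]=\infty$ for $\lambda<\lambda_c$, while the intersection exponent $\xi_3(k,\lambda)$ exists and is real analytic on all of $(\lambda_c,\infty)$. Analyticity was previously known on $(0,\infty)$. The negative moments come from an exponential tail bound for the quasihyperbolic distance in the complement of a Brownian trace.

\bigskip
\textit{Key words and phrases: Brownian motion, intersection exponent, analyticity, negative moments, quasihyperbolic distance, regeneration.}
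\end{abstract}

\tableofcontents

\section{Introduction}
In this paper, we extend the 3D Brownian intersection exponents to moments of negative order, and prove that they are analytic down to the order at which the moments become infinite. Analyticity for positive orders is due to Lawler, Schramm and Werner \cite{LSW} in the plane, and to Gao, Li, Li, Liu and Liu \cite{GLLLL} in three dimensions.

The main theorem is stated in Section~\ref{ss:main}, and the geometric estimate behind it in Section~\ref{ss:qh}. Sections~\ref{ss:outline} and~\ref{ss:org} describe the proof and its layout.

\subsection{Analyticity on the full range}\label{ss:main}
Let $W_1,\dots,W_k$ be independent Brownian motions in $\Rb^3$ from the origin, and let $W_0$ be a further one from $(1,0,0)$. For each path, write $\tau_n$ for the time at which it reaches radius $e^n$. Put
\[
\Wc_n:=\bigcup_{i=1}^kW_i[0,\tau_n],\qquad Z_n:=\Pb\big(W_0[0,\tau_n]\cap\Wc_n=\varnothing\mid\Wc_n\big).
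\]
For real $\lambda$, we define
\begin{equation}\label{eq:xi}
\xi_3(k,\lambda):=-\lim_{n\to\infty}\frac1n\log\Eb[Z_n^\lambda]
\end{equation}
whenever the limit exists.

For $\lambda>0$ this is the usual intersection exponent. The values $\xi_3(1,2)=\xi_3(2,1)=1$ are known \cite{Law89,BL}. Lawler \cite{Law98} proved that $\xi_3(k,\cdot)$ is $C^2$ and strictly concave on $(0,\infty)$, and that $\Eb[Z_n^\lambda]$ is comparable to $e^{-n\xi_3(k,\lambda)}$ there. Analyticity on $(0,\infty)$ is \cite[Theorem 1.1]{GLLLL}. More recent work includes a loop-soup version of the exponent \cite{GLL} and numerical values \cite{SLLLD}, again for $\lambda>0$.

These results say nothing about analyticity at $\lambda=0$, the point that describes typical samples of $\Wc_n$. They also leave out $\lambda<0$, which describes samples that are unusually hard to avoid. In the plane, $Z_n=0$ with positive probability, so there are no negative moments. In space $Z_n>0$ almost surely, but we are not aware of an earlier proof that any negative moment is finite.

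Let $Y$ denote the variable $Z_1$ in the case $k=1$, and set
\[
\lambda_c:=\inf\{\lambda\in\Rb:\Eb[Y^\lambda]<\infty\}.
\]

\begin{theorem}[Analyticity]\label{thm:main}
We have $-1<\lambda_c<0$, and the following holds for every integer $k\ge1$.

\textnormal{(i)} For $\lambda>\lambda_c$, the limit \eqref{eq:xi} exists and is finite. The function $\lambda\mapsto\xi_3(k,\lambda)$ is real analytic and strictly concave on $(\lambda_c,\infty)$. Moreover, for some $C=C(k,\lambda)$,
\begin{equation}\label{eq:utc}
C^{-1}e^{-n\xi_3(k,\lambda)}\le\Eb[Z_n^\lambda]\le Ce^{-n\xi_3(k,\lambda)}\quad\text{for all }n\ge1.
\end{equation}

\textnormal{(ii)} For $\lambda<\lambda_c$, we have $\Eb[Z_n^\lambda]=\infty$ for all $n\ge1$.
\end{theorem}

Thus $(\lambda_c,\infty)$ is the largest open set on which \eqref{eq:xi} defines a finite function. Part (ii) is immediate from $Z_n\le Y$. The content of the theorem is that $\lambda_c$ is negative, and that no loss of finiteness or of analyticity occurs above it, for any $k$.

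\begin{remark}
Theorem~\ref{thm:main} and the G\"artner--Ellis theorem give the lower large deviations of $Z_n$. If $\lambda_c<\lambda<0$ and $\alpha=\partial_\lambda\xi_3(k,\lambda)$, then
\[
\lim_{n\to\infty}\frac1n\log\Pb(Z_n\le e^{-\alpha n})=\lambda\alpha-\xi_3(k,\lambda).
\]
\end{remark}

\begin{remark}
We do not compute $\lambda_c$, and we do not decide whether the moments are finite at $\lambda=\lambda_c$. Nor do we exclude that the function $\xi_3(k,\cdot)$ has an analytic continuation past $\lambda_c$; by (ii), such a continuation would no longer be given by \eqref{eq:xi}.
\end{remark}

\subsection{Quasihyperbolic distance in the slit domain}\label{ss:qh}
For an open set $D\subsetneq\Rb^3$, the quasihyperbolic distance is
\[
\rho_D(x,y):=\inf_\gamma\int_\gamma\frac{|dz|}{\dist(z,D^c)},
\]
where $\gamma$ ranges over rectifiable curves from $x$ to $y$ in $D$, and $\inf\varnothing=\infty$. It is invariant under similarities and decreases as $D$ grows. A non-negative harmonic function $u$ on $D$ satisfies $|\nabla u|\le3u/\dist(\cdot,D^c)$, and hence
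\begin{equation}\label{eq:harnack}
u(x)\ge e^{-3\rho_D(x,y)}u(y).
\end{equation}

\begin{theorem}[Exponential moments]\label{thm:qh}
Let $U\subsetneq\Rb^3$ be a domain and let $K\subseteq U$ be compact. Let $\Wc$ be the union of the traces of $k$ independent Brownian motions started outside $U$. There exists $\eps=\eps(U,K,k)>0$ such that
\[
\sup_{x,y\in K}\Eb\big[\exp\big(\eps\rho_{U\setminus\Wc}(x,y)\big)\big]<\infty.
\]
\end{theorem}

The exponential order is optimal, because $\Wc$ comes within $e^{-t}$ of $x$ with probability of order $e^{-t}$. By \eqref{eq:harnack}, the theorem gives an exponential tail for $\log(1/Y)$. In comparison, the uncovered cones of \cite[Section 3]{GLLLL} give a tail that decays faster than every power.

\subsection{Outline of the proof}\label{ss:outline}
For Theorem~\ref{thm:qh}, we first show that in a ball crossed by $N$ Brownian paths, the distance between two given points has mean $O(N+1)$. We find a short route in a planar slice, on a lattice whose mesh is a small multiple of $1/N$. Planar slices were used for random interlacements by Sidoravicius and Sznitman \cite{SS}. We control the blocked clusters by the tree embedding of R\'ath \cite{Rath} (see \cite{Li} for a Brownian version), and go around them as in Antal and Pisztora \cite{AP}. We then turn the first moment into an exponential moment by running many conditionally independent routes in parallel.

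For Theorem~\ref{thm:main}, we take from \cite{GLLLL} the boundary Harnack principle (BHP) and the idea of judging a layer by its BHP constant. The rest of the argument in \cite{LSW,GLLLL} relies on Lawler's separation lemma and on bounds such as $Z_n^\lambda\le1$, which are results for $\lambda>0$. We replace it by three steps.

\begin{enumerate}
\item By zooming in at the starting point of $W_0$, we show that one finite moment of $Y$ controls all scales and all $k$. Thus $\Eb[Z_n^\lambda]$ grows at most exponentially for $\lambda>\lambda_c$. H\"older's inequality then shows that most layers remain good when the law is reweighted by $Z_n^\lambda$.
\item At a good layer, we reorder the excursions of each path so that it crosses the layer only once. By the BHP, this changes $Z_n$ by a factor bounded above \emph{and} below, so the sign of $\lambda$ plays no role. Hence long stretches without such a regeneration layer have exponentially small relative weight. This is in the spirit of Kesten's pattern theorem \cite{Kes63}.
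\item We cut the paths at regeneration layers and study a transfer operator on sequences of pieces, as in the Ornstein--Zernike theory of \cite{CIV}. The exponent solves an analytic equation, to which the implicit function theorem applies.
\end{enumerate}

\subsection{Organization of the paper}\label{ss:org}
Section~\ref{sec:prelim} fixes notation and proves two lemmas on excursions. Section~\ref{sec:qh} proves Theorem~\ref{thm:qh} and deduces that $\lambda_c<0$. Section~\ref{sec:good} studies good layers and bounds the growth of negative moments. Theorem~\ref{thm:main} is proved in Section~\ref{sec:an}. The appendix contains a standard spectral lemma.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Notation}
\paragraph{Sets.} Balls $B(x,r)$ are closed. For a \emph{level} $a\in\Rb$, put $\Bc_a:=B(0,e^a)$, $S_a:=\partial\Bc_a$ and $o_a:=(e^a,0,0)$, and let $\sigma_a$ be the uniform probability measure on $S_a$. Put $U_{a,b}:=\{e^a<|x|<e^b\}$ and $\Hb:=\{(x^1,x^2,x^3):x^1\le0\}$. Capacity is normalized so that $B(x,r)$ has capacity $r$.

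\paragraph{Hitting times.} Under $\Pb_x$, the path $W$ is a Brownian motion from $x$. We write $\tau_A:=\inf\{t\ge0:W(t)\in A\}$ and $\tau_a:=\tau_{S_a}$. For a closed set $A$ and $x\in\Bc_b$, let
\[
Z^A_b(x):=\Pb_x(\tau_b\le\tau_A).
\]
This depends on $A$ only through $A\cap\Bc_b^\circ$, and decreases in $A$ and in $b$. Since $\Wc_n\cap S_n$ is finite, $Z_n=Z_n^{\Wc_n}(o_0)$ for $n>0$.

\paragraph{Constants.} The letters $c,C$ denote positive finite constants that may change between occurrences. We write $f\asymp g$ for $cg\le f\le Cg$.

\subsection{Basic facts on Brownian motion}
If $a\le b-1$ and $y\in S_b$, then
\begin{equation}\label{eq:hit}
\Pb_y(\tau_a<\infty)=e^{a-b},\qquad\Pb_y\big(W(\tau_a)\in\cdot\,,\ \tau_a<\tau_{b+1}\big)\ge ce^{a-b}\sigma_a.
\end{equation}
The second bound follows from rotation invariance and Harnack's inequality in $y$. We also recall that line segments are polar. Moreover, a finite union of Brownian traces almost surely has zero two-dimensional Hausdorff measure, so its closed subsets disconnect no domain.

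The following is the only result that we use from \cite{GLLLL}.

\begin{theorem}[BHP, {\cite[Theorem 1.5]{GLLLL}}]\label{thm:bhp}
Let $K$ be a compact subset of a domain $U\subseteq\Rb^3$, and let $\Wc$ be the union of finitely many independent Brownian traces with arbitrary starting points. Almost surely there is $C<\infty$ with the following property. If $A\subseteq\Wc$ is closed, and $u,v$ are bounded positive harmonic functions on $U\setminus A$ tending to zero at the regular points of $A\cap U$, then $u(x)v(y)\le Cu(y)v(x)$ for all $x,y\in K\setminus A$.
\end{theorem}

Let $F$ be a compact subset of a bounded open set $D$. The successive \emph{excursions from $F$ to $\partial D$} of a path start when it hits $F$ and end when it next hits $\partial D$.

\begin{lemma}[Counting excursions]\label{lem:count}
Suppose that $0\notin\overline D$, and that $q>0$ is such that the sets $q^jD$, $j\in\Zb$, are disjoint. Consider $k$ independent Brownian motions with arbitrary starting points. Let $\Sigma$ be their total number of excursions from $q^jF$ to $q^j\partial D$, where $j$ ranges over $L\ge1$ consecutive integers. Then $\Eb[e^{c\Sigma}]\le C^L$, with constants depending only on $F,D,q,k$.
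\end{lemma}
\begin{proof}
We may assume $k=1$. The function $f(x)=|x|^{-1/2}$ is strictly superharmonic. So there is $\gamma<1$ with $\Eb_y[f(W(\tau_{\partial D}))]\le\gamma f(y)$ on $F$, and the same holds for each $j$ by scaling. If $y_t$ is the starting point of the $t$-th excursion, then
\[
\Eb[f(y_{t+1});\Sigma\ge t+1]\le\gamma\,\Eb[f(y_t);\Sigma\ge t].
\]
On the union of the $L$ sets $q^jF$, the function $f$ varies by a factor at most $C^L$. Hence $\Pb(\Sigma>t)\le C^L\gamma^t$.
\end{proof}

A \emph{nest} is a triple $V\subset V'\subset V''$ that is similar to $(B(0,1),B(0,2),B(0,3))$ or to $(\overline U_{-5,5},\overline U_{-6,6},\overline U_{-7,7})$. Its excursions are those from $\partial V'$ to $\partial V''$. Let $\mathsf Q_V$ be the law of $W[0,\tau_{\partial V''}]\cap V$ when $W(0)$ is uniform on $\partial V'$. A random compact subset of $V$ is \emph{dominated} if its law is at most $C_0\mathsf Q_V$, where $C_0\geq 1$ is the absolute constant produced by the next proof.

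\begin{lemma}[Decoupling]\label{lem:dec}
Consider finitely many nests with disjoint sets $V_j''$. Run finitely many independent Brownian motions, started outside these sets, either forever or until they hit a given sphere disjoint from these sets. Let $\Fc$ be generated by the sequences of starting and ending points of all excursions. Given $\Fc$, the traces left by the individual excursions in the corresponding sets $V_j$ are independent and dominated.
\end{lemma}
\begin{proof}
By the strong Markov property, given $\Fc$ the excursions are independent Brownian motions conditioned on their exit points. Fix a nest and $x\in\partial V'$, and write $\tau=\tau_{\partial V''}$ and $\eta=W[0,\tau]\cap V$. Let $T_0=0$, and let $T_{t+1}$ be the first hit of $\partial V'$ after the first visit to $V$ following $T_t$. For a measurable family $E$ of compact sets,
\[
\Pb_x(\eta\in E,W(\tau)\in dy)=\sum_{t\ge0}\Eb_x\Big[\one\{T_t<\tau,\ W[0,T_t]\cap V\in E\}\,\Pb_{W(T_t)}\big(\tau<\tau_V,W(\tau)\in dy\big)\Big].
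\]
For $z\in\partial V'$ we have $\Pb_z(\tau<\tau_V)\ge c$. By Harnack's inequality, the last probability in the display is therefore at most $C\,\Pb_x(W(\tau)\in dy)\,\Pb_{W(T_t)}(\tau<\tau_V)$. This gives $\Pb_x(\eta\in E\mid W(\tau))\le C\,\Pb_x(\eta\in E)$. The right side is harmonic in $x\in(V'')^\circ\setminus V$, so it is at most $C_0\mathsf Q_V(E)$.
\end{proof}

\section{Quasihyperbolic distance among Brownian traces}\label{sec:qh}
We prove a first moment bound in Section~\ref{ss:first}, an exponential moment bound for typical points of a cube in Section~\ref{ss:cube}, and Theorem~\ref{thm:qh} in Section~\ref{ss:pfqh}.

\subsection{A linear bound on the mean}\label{ss:first}

\begin{proposition}\label{prop:first}
Let $V=B(0,3)$, and let $\eta$ be the union of $N\ge0$ independent dominated subsets of $V$. Then $\Eb[\rho_{V^\circ\setminus\eta}(0,x)]\le C(N+1)$ for all $|x|\le1$.
\end{proposition}
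\begin{proof}
Write $\rho=\rho_{V^\circ\setminus\eta}$. Some point is at distance $1$ from both $0$ and $x$. So it suffices to bound $\Eb[\rho(a,b)]$ for $a,b\in B(0,1)$ with $|a-b|=1$. Identify a plane through these points with $\Rb^2$, so that $a$ and $b$ are the points $0$ and $1$ of the first axis.

Let $\eps_0\in(0,1)$ be a constant fixed in Step 1. Let $r_0$ be the largest power of $2$ with $(N+1)r_0\le\eps_0$, and put $r_i=2^{-i}r_0$. A site $z\in r_i\Zb^2$ is \emph{blocked} at scale $i$ if $\eta$ meets $B(z,2r_i)$. At most $Cr_i^{-2}$ sites can be blocked. Clusters of blocked sites are taken with respect to $*$-adjacency, which allows diagonal steps. Put $D_i(z)=0$ if $z$ is not blocked. Otherwise, let $D_i(z)$ be one plus the $\ell^\infty$-diameter of its cluster, in lattice units.

\step{Step 1: Blocked clusters are small.} We claim that for every $p\ge1$,
\begin{equation}\label{eq:D}
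\Eb[D_i(z)^p]\le C_p2^{-i/2}.
\end{equation}
We follow \cite{Rath} and measure lengths in lattice units. Let $L\ge2$ be a large integer and $L_n=10^nL$. For $z\in L_n\Zb^2$, let $\mathcal E_n(z)$ be the event that a blocked $*$-path joins $\{|\cdot-z|_\infty\le L_n\}$ to $\{|\cdot-z|_\infty\ge2L_n\}$.

If $n\ge1$, this event implies $\mathcal E_{n-1}(z_1)\cap\mathcal E_{n-1}(z_2)$ for some $z_1,z_2\in L_{n-1}\Zb^2$ with $|z_1-z|_\infty=L_n$ and $|z_2-z|_\infty=2L_n$. There are $80\cdot160=12800$ such pairs. Iterating, we obtain one of at most $12800^{2^n}$ binary trees, with $2^n$ leaves $z'$ at which $\mathcal E_0(z')$ occurs. The set $\eta$ then meets the \emph{frame} of each leaf, by which we mean the closed $2$-neighbourhood in $\Rb^3$ of the planar square $\{|\cdot-z'|_\infty=L\}$.

Fix a tree. Each frame has capacity $\kappa L$, where $\kappa\to0$ as $L\to\infty$ because segments are polar. Put $\Lambda=10^5$ and fix $L$ so that $\kappa\Lambda\le1/2$. For a given leaf, there are $2^{j-1}$ leaves whose common ancestor with it is $j$ generations up. Their frames are at distance at least $L_j-\frac{40}9L_{j-1}\ge L_j/2$ from its frame. So a Brownian motion started in one frame hits another with probability at most
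\[
\sum_{j\ge1}2^{j-1}\frac{\kappa L}{L_j/2}\le\kappa.
\]
Let $H$ be the number of frames met by a sample of $\mathsf Q_V$. The underlying motion starts at distance $3$ from $V$ in the original units, so $\mathsf Q_V(H\ge h)\le2^nLr_i\,\kappa^{h-1}$ for $h\geq1$. For a dominated set this gives $\Eb[\Lambda^H]\le1+2C_0\Lambda L\,2^nr_i$.

Take $\eps_0=(2C_0\Lambda L)^{-1}$. By independence and Markov's inequality, $\eta$ meets all $2^n$ frames with probability at most $(e/\Lambda)^{2^n}$. Summing over trees gives $\Pb(\mathcal E_n(z))\le2^{-2^n}$. Hence $\Pb(D_i(z)>6L_n)\le2^{-2^n}$ for every site $z$, and all moments of $D_i(z)$ are uniformly bounded. Since also $\Pb(D_i(z)>0)\le CNr_i\le C2^{-i}$, the Cauchy--Schwarz inequality gives \eqref{eq:D}.

\step{Step 2: Going around clusters.} Let $\Ic_i$ be the infinite nearest-neighbour component of unblocked sites at scale $i$. An edge between unblocked sites is at distance more than $3r_i/2$ from $\eta$. In particular $\Ic_i\subseteq\Ic_{i+1}$.

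The exterior boundary of a finite $*$-connected set consists of the sites outside it that are $*$-adjacent to it and are joined to infinity by a nearest-neighbour path avoiding it. This boundary is nearest-neighbour connected; see \cite[Lemma 2.23]{Kes86} or \cite{Timar}. Given sites $y\le y'$ of $\Ic_i$ on the axis, walk along the axis from $y$ to $y'$. When the next site is blocked, let $w$ be the last site of its cluster in $[y,y']$, and follow the exterior boundary of the cluster to $w+r_i$. This produces a path in $\Ic_i$ with at most
\[
T_i(y,y'):=\sum_{z\in[y,y']\cap r_i\Zb}\big(1+9D_i(z)^2\big)
\]
edges.

Let $I\ge0$ be the least integer such that $r_iD_i(z)\le1/4$ for all $i\ge I$ and all $z$. By \eqref{eq:D} with $p=6$ and a union bound, $\Pb(I\ge i)\le C2^{-4i}$. If $i\ge I$ and $y,y'\in[0,1]$, the path stays in $B(0,2)$, and each edge has quasihyperbolic length at most $1$. Hence $\rho(y,y')\le T_i(y,y')$.

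\step{Step 3: The endpoints.} Let $a_i=h_ir_i$ be the first site of $\Ic_i$ in $[0,\infty)$. Apply the construction of Step 2 between two distant sites on opposite sides of $0$. If $h_i\ge1$, the path skips $0$ in one of its detours. So there is $t\ge h_i-1$ with $D_i(tr_i)>t$. By \eqref{eq:D},
\begin{equation}\label{eq:h}
\Pb(h_i\ge t)\le C2^{-i/2}t^{-4}\quad\text{for }t\ge1.
\end{equation}
Thus $a_i$ is non-increasing, is at most $1/4$ for $i\ge I$, and almost surely equals $a$ for large $i$. Define $b_i$ symmetrically. By Step 2, Cauchy--Schwarz and \eqref{eq:D},
\[
\Eb[\rho(a_I,b_I)]\le\sum_{i\ge0}\Eb[T_i(0,1)^2]^{1/2}\,\Pb(I=i)^{1/2}\le C\sum_{i\ge0}r_i^{-1}2^{-2i}\le C(N+1).
\]
For $i>I$, both $a_i$ and $a_{i-1}=2h_{i-1}r_i$ belong to $\Ic_i$. Using \eqref{eq:h} in the same way,
\[
\Eb[\rho(a,a_I)]\le\sum_{i\ge1}\Eb[T_i(0,a_{i-1});h_{i-1}\ge1]\le C\sum_{i\ge1}\sum_{t\ge0}\Pb\big(h_{i-1}\ge\max\{1,t/2\}\big)^{1/2}\le C.
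\]
The same bound holds for $\rho(b,b_I)$, and the proposition follows.
\end{proof}

\subsection{Typical points of a cube}\label{ss:cube}
Let $Q$ be an axis-parallel cube with centre $x_Q$ and side $s$, and put $V_Q:=B(x_Q,2s)$. For a closed set $A$, let $X(Q,A)$ be the least $t\in[0,\infty]$ such that $\rho_{V_Q^\circ\setminus A}(x,y)\le t$ for at least $4/5$ of the pairs $(x,y)\in Q^2$, in the sense of Lebesgue measure. It increases with $A$ and depends only on $A\cap V_Q$.

\begin{proposition}\label{prop:cube}
If $A$ is the union of $N$ independent Brownian traces started outside $V_Q$, then $\Eb[e^{cX(Q,A)}]\le C^{N+1}$, with absolute constants.
\end{proposition}
\begin{proof}
Take $Q=[-\frac12,\frac12]^3$ and write $\rho=\rho_{V_Q^\circ\setminus A}$. It suffices to show that for integers $m\ge10$,
\begin{equation}\label{eq:cubetail}
\Pb\big(X(Q,A)>Cm^2\big)\le C2^Ne^{-cm^2}.
\end{equation}
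A \emph{line} is a unit segment that crosses $Q$ parallel to the first axis. The \emph{cost} of a line $\ell$ with left endpoint $y_\ell$ is $\int_\ell\rho(y_\ell,x)\,|dx|$.

\step{Step 1: A grid of lines.} Take $m^2$ lines whose left endpoints form a translate of the square grid of mesh $1/m$. Cut each into $m$ segments $[y,y']$ of length $1/m$. Let $\rho_y$ be the quasihyperbolic distance in $B(y,3/m)^\circ\setminus A$, and put
\[
X_y:=\rho_y(y,y')+m\int_{[y,y']}\rho_y(y,x)\,|dx|.
\]
The cost of a line is at most the sum of its variables $X_y$.

Split the points $y$ into $19^3$ classes, so that the balls $B(y,9/m)\subseteq V_Q$ are disjoint within each class. Fix a class, and apply Lemma~\ref{lem:dec} to the nests with $V=B(y,3/m)$. Let $N_y$ be the number of excursions at $y$, and let $\Sigma$ be the sum of $N_y$ over the class.

A single Brownian motion from any point $x$ makes on average at most
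\[
\sum_y3\min\Big\{1,\frac6{m|x-y|}\Big\}\le Cm^2
\]
excursions. By Markov's inequality and the strong Markov property, it makes more than $tCm^2$ excursions with probability at most $2^{-t}$ for integers $t\geq1$, after increasing $C$. Therefore $\Eb[e^{c\Sigma/m^2}]\le2^N$, and
\[
\Pb(\Sigma>m^4)\le2^Ne^{-cm^2}.
\]

Given $\Fc$, the variables $X_y$ in the class are independent, with means at most $C(N_y+1)$ by Proposition~\ref{prop:first}. Call a line \emph{heavy} if the sum of its $X_y$ in the class exceeds $Km^2$. On $\{\Sigma\le m^4\}$, the number of heavy lines is conditionally a sum of independent indicators with total mean at most $Cm^2/K$. Put $\delta=(60\cdot19^3)^{-1}$. For a large absolute constant $K$, the conditional probability of more than $\delta m^2$ heavy lines is at most
\[
\exp(2Cm^2/K-\delta m^2)\le e^{-\delta m^2/2}.
\]
Put $K'=19^3K$ and sum over the classes. Outside an event of probability $C2^Ne^{-cm^2}$, at most $1/60$ of the grid lines have cost above $K'm^2$.

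\step{Step 2: All lines.} If more than $1/30$ of all lines have cost above $K'm^2$, then the exceptional event of Step 1 occurs for at least $1/60$ of the translates of the grid. By Fubini's theorem and Markov's inequality, this has probability at most $C2^Ne^{-cm^2}$. Otherwise, two independent uniform points of a uniformly chosen line are at $\rho$-distance more than $60K'm^2$ with probability at most $1/30+1/30$.

The same holds in the other two coordinate directions. Given independent uniform points $x,y\in Q$, pass from $x$ to $y$ by changing one coordinate at a time. Each of the three moves joins two uniform points of a uniform line in that direction. So $\rho(x,y)\le180K'm^2$ for at least $4/5$ of the pairs. This proves \eqref{eq:cubetail}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:qh}}\label{ss:pfqh}

\begin{proof}[Proof of Theorem~\ref{thm:qh}]
Write $\rho=\rho_{U\setminus\Wc}$ and $X(Q)=X(Q,\Wc)$. If $V_Q\subseteq U$, Fubini's theorem provides a \emph{core} of $Q$, that is, a subset with at least $4/5$ of the volume and with $\rho$-diameter at most $2X(Q)$. Call two cubes \emph{linked} if their intersection has at least half the volume of each. The cores of linked cubes intersect.

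Choose $d>0$ such that any two points of $K$ are joined by a curve of uniformly bounded length whose closed $2d$-neighbourhood lies in $U$. Let $q=0.999$ and $x\in K$. For $j\ge0$, let $Q_j=Q_j(x)$ have centre $x+(dq^j,0,0)$ and side $dq^j/12$. Consecutive cubes are linked.

Let $J\ge0$ be the least integer with $\dist(x,\Wc)>2dq^J$. Then $\Pb(J>L)\le kq^L$, and every point of $Q_J$ is within $\rho$-distance $1$ of $x$. So every point of the core of $Q_0$ is within $\rho$-distance
\[
R(x):=1+2\sum_{j=0}^JX(Q_j)
\]
of $x$. We show that $R(x)$ has an exponential tail.

Fix $j_0$ with $q^{j_0}<1/3$. For $j\le L$ in one residue class modulo $j_0$, Lemma~\ref{lem:dec} applies to the nests with $V=V_{Q_j}$. Let $N_j$ be their numbers of excursions. Given $\Fc$, the variables $X(Q_j)$ are independent. Domination and Proposition~\ref{prop:cube} give $\Eb[e^{cX(Q_j)}\mid\Fc]\le C^{N_j+1}$. By Jensen's inequality,
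\[
\Eb[e^{\eps cX(Q_j)}\mid\Fc]\le C^{\eps(N_j+1)}\quad\text{for }0<\eps\le1.
\]
Take $\eps$ small and apply Lemma~\ref{lem:count}, with $x$ as the origin. H\"older's inequality over the residue classes then yields $\Eb[\exp(c\sum_{j\le L}X(Q_j))]\le C^L$ for $L\ge1$. Hence $\Pb(R(x)>CL)\le e^{-L}+kq^L$, uniformly in $x\in K$.

Finally, translating $Q_0(x)$ along a curve from $x$ to $y$ gives a chain of boundedly many linked cubes from $Q_0(x)$ to $Q_0(y)$. So $\rho(x,y)$ is at most $R(x)+R(y)$ plus a bounded number of terms $2X(Q)$. Proposition~\ref{prop:cube} and H\"older's inequality finish the proof.
\end{proof}

\begin{proposition}\label{prop:neg}
We have $\lambda_c<0$.
\end{proposition}
\begin{proof}
Let $k=1$, $\Wc=W_1[0,\infty)$ and $u=Z_3^{\Wc_1}$. Then $u$ is harmonic in $U_{-1,3}\setminus\Wc$, and $u(o_2)\ge1-e^{-1}$. By \eqref{eq:harnack},
\[
Y\ge u(o_0)\ge\tfrac12\exp\big(-3\rho_{U_{-1,3}\setminus\Wc}(o_0,o_2)\big).
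\]
Now apply Theorem~\ref{thm:qh}.
\end{proof}

\section{Good layers and negative moments}\label{sec:good}
Section~\ref{ss:levels} contains three deterministic consequences of the BHP. In Section~\ref{ss:blocks} we show that they apply in most layers, and in Section~\ref{ss:apriori} we bound the growth of negative moments. Lemmas~\ref{lem:return}, \ref{lem:memory} and~\ref{lem:ld} are close relatives of estimates in \cite[Sections 5.4 and 5.5]{GLLLL}; we prove the versions that we need.

\subsection{Harnack levels}\label{ss:levels}
Fix $M\ge2$ and put $\theta:=1-1/M$. Constants in this subsection may depend on $M$.

For a closed set $A$ and a level $a$, let $\Hc_a(A)$ be the class of functions
\[
x\mapsto\Eb_x\big[f(W(\tau));\tau\le\tau_A\big],\qquad x\in U_{a-1,a+1},
\]
where $\tau=\tau_{a-1}\wedge\tau_{a+1}$ and $f\ge0$ is bounded and Borel. We call $a$ a \emph{Harnack level} for $A$ if
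\begin{equation}\label{eq:level}
u(x)v(y)\le Mu(y)v(x)\quad\text{for all }u,v\in\Hc_a(A)\text{ and }x,y\in S_a.
\end{equation}
This property depends only on $A\cap U_{a-1,a+1}$. It is measurable in $A$, since it suffices to test countably many $f$, $x$ and $y$.

\begin{lemma}\label{lem:return}
Let $b$ be a Harnack level for $A$, and let $a\le b-1$ and $n\ge b+1$. Put $u=Z_n^A$ and $v=Z_n^{A\cup\Bc_a}$. Then, on $\Bc_n\setminus\Bc_b^\circ$,
\[
v\ge u/(2M)\qquad\text{and}\qquad v\ge(1-Me^{a-b})u.
\]
\end{lemma}
\begin{proof}
By the strong Markov property at $\tau_b$, it suffices to work on $S_b$. Let $u^*=\sup_{S_b}u$, which we may assume positive. Then $u\le u^*$ on $\Bc_b$, so $u-v\le e^{a-b}u^*$ on $S_b$ by \eqref{eq:hit}. The functions $u$, $v$ and $u-v$ belong to $\Hc_b(A)$. Apply \eqref{eq:level} to the pairs $(u,v)$ and $(u-v,u)$, along points $y$ with $u(y)\to u^*$. This gives $(1-e^{-1})u\le Mv$ and $u-v\le Me^{a-b}u$ on $S_b$.
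\end{proof}

For $j\in\Zb$, the $j$-th \emph{layer} is $\overline U_{20j-5,20j+5}$. Let $T_j(\eps)$ be the tube formed by the points $x$ of this layer with $\big|x/|x|-o_0\big|\le\eps$, and put $T_j:=T_j(1/(2M))$.

\begin{lemma}[Factorization]\label{lem:factor}
Let $s=20j$. Suppose that $s-4$ and $s+4$ are Harnack levels for $A$ and that $A\cap T_j=\varnothing$. Then for $x\in\Bc_{s-4}$ and $n\ge s+5$,
\[
Z_n^A(x)\asymp Z^A_{s-3}(x)\;Z_n^{A\cup\Bc_{s+3}}(o_{s+4}).
\]
\end{lemma}
\begin{proof}
Put $u=Z_n^A$ and $v=Z_{s-3}^A$. Since the tube is free, $v(o_{s-4})\asymp1$. By \eqref{eq:level}, $u\asymp u(o_{s-4})\,v$ on $S_{s-4}$, and hence on $\Bc_{s-4}$ by the strong Markov property. Harnack's inequality in the tube gives $u(o_{s-4})\asymp u(o_{s+4})$. Finally, $u(o_{s+4})\asymp Z_n^{A\cup\Bc_{s+3}}(o_{s+4})$ by Lemma~\ref{lem:return}.
\end{proof}

Across many Harnack levels, the factorization becomes almost exact.

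\begin{lemma}[Loss of memory]\label{lem:memory}
Let $a<s_1<\dots<s_m=b$ have consecutive gaps at least $1$, with $m\ge\log(2M)$. For $\alpha,\beta\in\{1,2\}$, let $x_\alpha\in\Bc_a$ and $n_\beta\ge b+1$. Let $A_{\alpha\beta}$ be closed sets such that $A_{\alpha\beta}\cap\Bc_{b+1}^\circ$ does not depend on $\beta$, and $A_{\alpha\beta}\setminus\Bc_a$ does not depend on $\alpha$. Suppose that each $s_i$ is a Harnack level for these sets, and that $z_{\alpha\beta}:=Z_{n_\beta}^{A_{\alpha\beta}}(x_\alpha)>0$. Then
\[
\Big|\log\frac{z_{11}z_{22}}{z_{12}z_{21}}\Big|\le C\theta^m.
\]
\end{lemma}
\begin{proof}
Let $v_\beta:=Z_{n_\beta}^{A_{\alpha\beta}\cup\Bc_a}$, which does not depend on $\alpha$. Define $z'_{\alpha\beta}$ like $z_{\alpha\beta}$, with the added requirement that $W$ avoids $\Bc_a$ during $[\tau_b,\tau_{n_\beta}]$. By Lemma~\ref{lem:return},
\begin{equation}\label{eq:zprime}
(1-Me^{-m})z_{\alpha\beta}\le z'_{\alpha\beta}\le z_{\alpha\beta}.
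\end{equation}
Let $t_1<t_2<\cdots$ be the times at which $W$ completes a crossing from $\Bc_a$ to $S_{s_1}$. Decomposing at the last such time before $\tau_{n_\beta}$ gives
\begin{equation}\label{eq:mu}
z'_{\alpha\beta}=\int_{S_{s_1}}v_\beta\,d\mu_\alpha,\qquad\mu_\alpha:=\sum_{i\geq1}\Pb_{x_\alpha}\big(W(t_i)\in\cdot\,,\ t_i<\tau_b\wedge\tau_{A_{\alpha\beta}}\big),
\end{equation}
and $\mu_\alpha$ does not depend on $\beta$.

In particular, neither $v_1$ nor $v_2$ vanishes identically on any $S_{s_i}$. By \eqref{eq:level} they have the same zeros there. Let $l_i$ and $L_i$ be the infimum and supremum of $v_1/v_2$ over the other points of $S_{s_i}$. Then $0<l_m\le L_m\le Ml_m$.

By the strong Markov property, $l_{i+1}v_2\le v_1\le L_{i+1}v_2$ on $\Bc_{s_{i+1}}$. So we can apply \eqref{eq:level} at level $s_i$ to $v_1-l_{i+1}v_2$ and $v_2$. This gives $L_i-l_{i+1}\le M(l_i-l_{i+1})$, whence
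\[
L_i-l_i\le\theta(L_i-l_{i+1})\le\theta(L_{i+1}-l_{i+1}).
\]
As $l_1\ge l_m$, we obtain $L_1/l_1\le1+M\theta^{m-1}$. By \eqref{eq:mu}, both ratios $z'_{\alpha1}/z'_{\alpha2}$ lie in $[l_1,L_1]$. The lemma follows from \eqref{eq:zprime} and $e^{-1}\le\theta$.
\end{proof}

\subsection{Most layers are good}\label{ss:blocks}
A \emph{passage} of layer $j$ is an excursion from $S_{20j}$ to $S_{20j-3}\cup S_{20j+3}$.

\begin{definition}\label{def:good}
Consider the paths $W_i[0,\tau_n]$, $1\le i\le k$. Layer $j$ is \emph{good} if
\begin{itemize}
\item[(G1)] $20j-4$ and $20j+4$ are Harnack levels for $\Wc_n$;
\item[(G2)] $\Wc_n\cap T_j(1/M)=\varnothing$;
\item[(G3)] the paths make at most $M$ passages of layer $j$ in total.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:ld}
For each $\beta>0$ there is $M=M(\beta,k)$ with the following property. If $\mathcal J$ consists of $L\ge1$ consecutive integers and $n>20\max\mathcal J+7$, then
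\[
\Pb(\text{at least half of the layers }j\in\mathcal J\text{ are not good})\le e^{-\beta L}.
\]
\end{lemma}
\begin{proof}
Each layer is the set $V$ of a nest, and Lemma~\ref{lem:dec} applies to these nests. By Lemma~\ref{lem:count}, there is $K=K(\beta,k)$ such that the total number of their excursions and passages exceeds $KL$ with probability at most $e^{-\beta L}/2$. Suppose that it does not, and take $M\ge4K$. Then at most $L/4$ layers have more than $4K$ excursions and passages. So on the event in the lemma, at least $L/4$ layers have at most $4K$ excursions and violate (G1) or (G2).

Given $\Fc$, the latter events are independent for different layers. Each has probability at most
\[
\eps(M):=\max_{N\le4K}C_0^N\,\mathsf Q_V^{\otimes N}\big(\text{the union violates (G1) or (G2)}\big).
\]
Under $\mathsf Q_V^{\otimes N}$, the union $A$ is a closed subset of $N$ independent Brownian traces. Almost surely it misses the axis of the tube. Moreover, each non-zero member of $\Hc_a(A)$ satisfies the hypotheses of Theorem~\ref{thm:bhp} in $U_{a-1,a+1}$, and vanishes on $A$. Hence $\eps(M)\to0$ as $M\to\infty$. It remains to choose $M$ so that $2^L\eps(M)^{L/4}\le e^{-\beta L}/2$ for all $L\geq1$.
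\end{proof}

\subsection{One scale controls all scales}\label{ss:apriori}

\begin{lemma}\label{lem:zoom}
Let $\lambda<0$ and $n\ge1$, and let $W(0)$ have law $\sigma_n$. Then
\[
\Eb\big[Z_n^{W[0,\tau_{n+1}]}(o_0)^\lambda\big]\le C\,\Eb[Y^\lambda].
\]
\end{lemma}
\begin{proof}
Let $\Phi(y)=o_0+e^{-n-3}(y-o_0)$. Then $B(o_0,1/10)\subseteq\Phi(\Bc_{n+1})$ and $\Phi(\Bc_{n+2})\subseteq B(o_0,1/2)$. So $W_1$ hits $\Phi(S_{n+1})$ before $S_1$ with probability at least $c$. By \eqref{eq:hit}, the hitting measure of $\Phi(S_n)$ before $S_1$ is then at least $c$ times the uniform law. The next part of $W_1$, up to its return to $\Phi(S_{n+1})$, is contained in $W_1[0,\tau_1]$. Thus $Y$ is at most the probability that $W_0$ avoids this part until it hits $\Phi(S_n)$. Now apply $\Phi^{-1}$, which fixes $o_0$.
\end{proof}

\begin{proposition}\label{prop:apriori}
For $\lambda_c<\lambda<0$, there is $C=C(k,\lambda)$ such that $\Eb[Z_n^\lambda]\le Ce^{kn}$ for all $n\ge1$.
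\end{proposition}
\begin{proof}
Fix $p>1$ with $p\lambda>\lambda_c$. For $r\geq0$ put $\Wc_n^r:=\bigcup_{i=1}^kW_i[\tau_{-r},\tau_n]$.

Let the motion in Lemma~\ref{lem:zoom} make $k$ round trips from $S_n$ to $S_{-r}$ and back before $\tau_{n+1}$. By \eqref{eq:hit}, the joint law of its $k$ outward journeys, restricted to this event, is at least $(ce^{-n-r})^k$ times the law of $(W_i[\tau_{-r},\tau_n])_{1\le i\le k}$. Therefore
\begin{equation}\label{eq:trunc}
\Eb\big[Z_n^{\Wc_n^r}(o_0)^{p\lambda}\big]\le Ce^{k(n+r)}.
\end{equation}

It remains to restore the initial parts of the paths. Let $\beta$ be large and $M=M(\beta,k)$. Let $J\ge1$ be the least integer such that layer $-J$ is good, so that $\Pb(J>j)\le e^{-\beta j}$ by Lemma~\ref{lem:ld}. Suppose that $J=j$, and put $r=20j$. The sets $\Wc_n$ and $\Wc_n^r$ agree outside $\Bc_{-r}$. Lemma~\ref{lem:return} at level $b=4-r$ gives
\[
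Z_n\ge Z_n^{\Wc_n^r\cup\Bc_{-r}}(o_0)\ge Z_n^{\Wc_n^r}(o_0)/(2M).
\]
By \eqref{eq:trunc} and H\"older's inequality,
\[
\Eb[Z_n^\lambda]\le C\sum_{j\ge1}e^{k(n+20j)/p}\,e^{-\beta(j-1)(1-1/p)}.
\]
This is at most $Ce^{kn}$ if $\beta$ is large enough.
\end{proof}

\section{Analyticity}\label{sec:an}
For integers $n\ge1$ and $\lambda>\lambda_c$, put
\[
q_n(\lambda):=\Eb[Z_{20n}^\lambda],\qquad\chi(\lambda):=\limsup_{n\to\infty}\frac1n\log q_n(\lambda).
\]
By Propositions~\ref{prop:neg} and~\ref{prop:apriori}, $\chi<\infty$ on $(\lambda_c,\infty)$, and this interval contains $0$. Since $\chi$ is convex and $\chi(0)=0$, it is finite and continuous there.

Fix a compact interval $I\subset(\lambda_c,\infty)$ containing $0$, and $p>1$ with $pI\subset(\lambda_c,\infty)$. Choose $\beta>0$ such that
\begin{equation}\label{eq:beta}
\chi(p\lambda)/p-\beta(1-1/p)\le\chi(\lambda)-1\quad\text{for all }\lambda\in I,
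\end{equation}
and fix $M=M(\beta,k)$ as in Lemma~\ref{lem:ld}. Constants may now depend on $k$ and $I$. From Proposition~\ref{prop:gap} on, $c$ and $C$ may also depend on $\lambda$, and on the parameter $t$ of Section~\ref{ss:op}.

\subsection{Regeneration layers}\label{ss:regen}
We consider the paths $W_i[0,\tau_{20n}]$ and the layers $1\le j\le n-1$. Let $G_j$ be the event that layer $j$ is good.

\begin{definition}\label{def:regen}
Put $s=20j$. Layer $j$ is a \emph{regeneration layer} if
\begin{itemize}
\item[(R1)] $s-4$ and $s+4$ are Harnack levels for the union of the paths;
\item[(R2)] the paths avoid $T_j$;
\item[(R3)] no path visits $S_{s-3}$ after it has hit $S_{s+1}$;
\item[(R4)] every path first hits $S_{s+1}$, and first hits $S_{s+2}$, at a point of $\Hb$.
\end{itemize}
We denote this event by $R_j$.
\end{definition}

A good layer can be turned into a regeneration layer at bounded cost, without affecting the other layers.

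\begin{lemma}[Reordering]\label{lem:surgery}
There is $C_1=C_1(k,I)\ge1$ such that for all $\lambda\in I$, all $1\le j\le n-1$, and every non-negative function $F$ of the indicators of $(G_{j'},R_{j'})_{j'\ne j}$,
\[
\Eb[FZ_{20n}^\lambda;G_j]\le C_1\,\Eb[FZ_{20n}^\lambda;R_j].
\]
\end{lemma}
\begin{proof}
Put $s=20j$ and remove all passages of layer $j$. What remains of each path is an initial piece ending on $S_s$, a list of \emph{low} pieces from $S_{s-3}$ to $S_s$, and a list of \emph{high} pieces starting on $S_{s+3}$. The last high piece ends on $S_{20n}$, and the others end on $S_s$. Let $\Gc$ be generated by the initial pieces and by these ordered lists. It does not record how the two lists of a path are interleaved.

\step{Step 1: What is $\Gc$-measurable.} The field $\Gc$ determines the trace outside $\overline U_{s-3,s+3}$ and the number of passages of every layer. Let $j'\ne j$. The first hits in (R4) for layer $j'$ occur in the initial piece if $j'<j$. If $j'>j$, each occurs in the first high piece that reaches the sphere in question. Also, (R3) fails for layer $j'$ exactly when a single piece contains a crossing from $S_{20j'+1}$ to $S_{20j'-3}$. Hence $F$ is $\Gc$-measurable. So is
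\[
\widehat Z:=Z_{s-3}^{\Wc_{20n}}(o_0)\;Z_{20n}^{\Wc_{20n}\cup\Bc_{s+3}}(o_{s+4}),
\]
and $Z_{20n}\asymp\widehat Z$ on $G_j\cup R_j$ by Lemma~\ref{lem:factor}.

\step{Step 2: Sorting the pieces.} Let $G_j'\in\Gc$ be the event that (G1) and (G3) hold and that all the pieces avoid $T_j(1/M)$. Then $G_j\subseteq G_j'$. We claim that
\begin{equation}\label{eq:sort}
\Pb(R_j\mid\Gc)\ge c\quad\text{on }G_j'.
\end{equation}
Let $P(y,x)$ be the exit density of $U_{s-3,s+3}$ from $y\in S_s$, with respect to $\sigma_{s-3}+\sigma_{s+3}$. Then $P\asymp1$. By the strong Markov property, the joint law of the pieces and the interleavings is a measure on the pieces, which does not depend on the interleavings, multiplied by one factor $P(y,x)$ for each passage. Here $y$ is the end of the preceding piece and $x$ is the start of the following one. On $G_j'$ there are at most $M$ factors and at most $2^M$ interleavings. So, with conditional probability at least $c$, every path runs through all its low pieces before its high pieces.

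Given this order and $\Gc$, the passages are independent Brownian motions conditioned on their exit points. Their endpoints lie outside $T_j(1/M)$, hence at distance at least $ce^s$ from $T_j$. We ask that every passage avoid $T_j$, that those ending on $S_{s-3}$ avoid $S_{s+1}$, and that those ending on $S_{s+3}$ first hit $S_{s+1}$ and $S_{s+2}$ in $\Hb$.

Each passage meets these demands with probability at least $c$. Indeed, an unconditioned motion can be steered along a suitable curve of length at most $Ce^s$, within a distance $ce^s$, to a small neighbourhood of the required exit point. From there its exit density at that point, on the event that it stays nearby, is bounded below. When all demands are met, $R_j$ occurs. This proves \eqref{eq:sort}.

\step{Step 3: Conclusion.} By Step 1 and \eqref{eq:sort},
\[
\Eb[FZ_{20n}^\lambda;G_j]\le C\,\Eb[F\widehat Z^\lambda;G_j']\le C\,\Eb[F\widehat Z^\lambda;R_j]\le C_1\Eb[FZ_{20n}^\lambda;R_j].\qedhere
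\]
\end{proof}

\begin{proposition}\label{prop:gap}
Let $E_n$ be the event that none of the layers $2,\dots,n-2$ is a regeneration layer. There is $\delta=\delta(k,I)>0$ such that for every $\lambda\in I$,
\[
\Eb[Z_{20n}^\lambda;E_n]\le Ce^{(\chi(\lambda)-\delta)n}\quad\text{for all }n\ge1.
\]
\end{proposition}
\begin{proof}
We may assume $n\ge4$. Put $F_j:=\one_{R_j^c}(1+C_1^{-1}\one_{G_j})$. For $F$ as in Lemma~\ref{lem:surgery}, that lemma gives $\Eb[FF_jZ_{20n}^\lambda]\le\Eb[FZ_{20n}^\lambda]$. Removing the factors one at a time, we get
\[
\Eb\Big[Z_{20n}^\lambda\prod_{j=2}^{n-2}F_j\Big]\le q_n(\lambda).
\]
This controls the part of $E_n$ on which more than half of these $n-3$ layers are good. On the rest we use H\"older's inequality and Lemma~\ref{lem:ld}. Thus
\[
\Eb[Z_{20n}^\lambda;E_n]\le(1+C_1^{-1})^{-(n-3)/2}q_n(\lambda)+q_n(p\lambda)^{1/p}e^{-\beta(n-3)(1-1/p)}.
\]
By \eqref{eq:beta}, we can take $\delta=\frac14\log(1+C_1^{-1})$.
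\end{proof}

\subsection{Cutting the paths}\label{ss:cut}
At each regeneration layer $j$, we cut every path at the times $\tau_{20j+1}$ and $\tau_{20j+2}$. The $k$ short parts between these two times form a \emph{connector}. The remaining parts, after rescaling, form \emph{pieces} of three kinds.

A \emph{letter} of length $l\ge1$ is a $k$-tuple of paths from $S_2$, stopped on $S_{20l+1}$, such that
\begin{itemize}
\item[(a)] the paths start in $\Hb$ and avoid $S_{-3}\cup T_0$, and $4$ is a Harnack level for their union;
\item[(b)] the paths end in $\Hb$ and avoid $T_l$, and $20l-4$ is a Harnack level for their union;
\item[(c)] none of the layers $1,\dots,l-1$ is a regeneration layer for these paths.
\end{itemize}
A \emph{head} of length $l$ starts at the origin instead, and satisfies (b) and (c). A \emph{tail} of length $l$ is stopped on $S_{20l}$ instead, and satisfies (a) and (c).

Take the law of $k$ independent Brownian motions started from $\sigma_2$ and stopped on $S_{20l+1}$, restrict it to letters of length $l$, and sum over $l$. This defines a measure $\nu$ on letters. Define $\nu_{\rm h}$ on heads and $\nu_{\rm t}$ on tails in the same way, with their own starting points and stopping rules.

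For $y\in(S_1\cap\Hb)^k$, run $k$ independent Brownian motions from $y$ until they hit $S_2$. Let $H(y,x)$ be the density of their endpoints with respect to $\sigma_2^{\otimes k}$, on the event that they avoid $S_{-3}\cup T_0$. Since $\Hb$ is at positive distance from $T_0$, we have $H(y,x)\asymp1$ for $x\in(S_2\cap\Hb)^k$. We attach an independent uniform mark to each letter and each tail, and include it in $\nu$ and $\nu_{\rm t}$. Using this mark, we realize the conditional law of a connector with endpoints $y,x$ as a measurable function of $y$, $x$ and the mark.

A \emph{word} $\omega$ is a non-empty finite sequence of pieces, all of which are letters, except that the first may be a head and the last may be a tail. Let $\ell(\omega)$ be the sum of their lengths. We assemble $\omega$ by scaling each piece by $e^{20l}$, where $l$ is the total length of the pieces before it. We join consecutive pieces by the connector that is determined by the mark of the later piece. Let $H(\omega)$ be the product of the factors $H(y,x)$ over these junctions, and let $A$ be the resulting trace. Define
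\[
z(\omega):=\begin{cases}Z_b^A(o_0)&\text{if $\omega$ has a head},\\ Z_b^{A\cup\Bc_3}(o_4)&\text{otherwise},\end{cases}
\qquad b:=\begin{cases}20\ell(\omega)&\text{if $\omega$ has a tail},\\20\ell(\omega)-3&\text{otherwise}.\end{cases}
\]

At a junction in layer $j$, the earlier pieces and the connector lie in $\Bc_{20j+2}$. The connector and the later pieces lie outside $\Bc_{20j-3}$. Consequently, the regeneration layers of an assembled word are exactly its junctions. Conversely, cutting the paths at all their regeneration layers produces a word with a head and a tail, provided there is at least one such layer. By the strong Markov property,
\begin{equation}\label{eq:renewal}
q_n(\lambda)=q_n^0(\lambda)+\sum_{m\ge0}\int\one\{\ell(\omega)=n\}\,z(\omega)^\lambda H(\omega)\,(\nu_{\rm h}\otimes\nu^{\otimes m}\otimes\nu_{\rm t})(d\omega),
\end{equation}
where $q_n^0(\lambda)$ is the contribution of paths with no regeneration layer. Also, Lemma~\ref{lem:factor} applies at every junction. So for any concatenation of words,
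\begin{equation}\label{eq:qm}
z(\omega\omega')\asymp z(\omega)z(\omega'),\qquad H(\omega\omega')\asymp H(\omega)H(\omega').
\end{equation}

Take $n=3$. Lemma~\ref{lem:ld} gives $\Pb(G_1\cap G_2)>0$, and two applications of Lemma~\ref{lem:surgery} with $\lambda=0$ give $\Pb(R_1\cap R_2)>0$. Hence each of $\nu_{\rm h},\nu,\nu_{\rm t}$ gives positive mass to pieces of length $1$. Since $Z_{20n}>0$ almost surely, \eqref{eq:qm} shows that pieces with $z=0$ form a null set. We discard them, so that $0<z\le1$ for all words.

If we complete a single piece by a head of length $1$, a tail of length $1$, or both, we obtain a configuration in the event $E_n$. By Proposition~\ref{prop:gap} and \eqref{eq:qm},
\begin{equation}\label{eq:piece}
q_l^0(\lambda)+\int_{\{\ell=l\}}z^\lambda\,d(\nu_{\rm h}+\nu+\nu_{\rm t})\le Ce^{(\chi(\lambda)-\delta)l}\quad\text{for }\lambda\in I,\ l\ge1.
\end{equation}

\subsection{The transfer operator}\label{ss:op}
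Let $\Omega$ be the set of words with a tail and no head. For distinct $\omega,\omega'\in\Omega$, put $d(\omega,\omega'):=\theta^m$, where $m$ is the number of initial letters they share. Let $\mathcal X$ be the Banach algebra of measurable functions $f:\Omega\to\mathbb C$ with
\[
\|f\|:=\sup|f|+\sup_{\omega\ne\omega'}\frac{|f(\omega)-f(\omega')|}{d(\omega,\omega')}<\infty.
\]
We use the following form of the Ruelle--Perron--Frobenius theorem, which is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:rpf}
Let $\mu$ be a finite non-zero measure on letters. Let $\varphi_\sa(\omega)$ be real and jointly measurable, with $\sup_\sa\|\varphi_\sa\|<\infty$. Define $\Lc f(\omega):=\int e^{\varphi_\sa(\omega)}f(\sa\omega)\,\mu(d\sa)$. Then there are $r>0$, $\gamma\in(0,1)$, a function $h\in\mathcal X$ with $h\asymp1$, and a bounded linear functional $\pi$ with $\pi(1)>0$, such that
\[
\|r^{-m}\Lc^mf-\pi(f)h\|\le C\gamma^m\|f\|\quad\text{for all }f\in\mathcal X,\ m\ge0.
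\]
In particular, $r$ is an algebraically simple eigenvalue, and the rest of the spectrum has modulus at most $\gamma r$.
\end{lemma}

For a letter $\sa$ and $\omega\in\Omega$, put
\[
\psi_\sa(\omega):=\log\frac{z(\sa\omega)}{z(\sa)z(\omega)},\qquad g_\sa(\omega):=\log\frac{H(\sa\omega)}{H(\omega)}.
\]

\begin{lemma}\label{lem:holder}
We have $\sup_\sa(\|\psi_\sa\|+\|g_\sa\|)<\infty$.
\end{lemma}
\begin{proof}
Both functions are uniformly bounded by \eqref{eq:qm}, and $g_\sa(\omega)$ depends on $\omega$ only through its first piece. Suppose that $\omega$ and $\omega'$ share $m\ge\log(2M)$ initial letters, and let $l_i$ be the total length of the first $i$ of them. Scale the four words $\omega,\omega',\sa\omega,\sa\omega'$ so that these letters start in layer $0$.

Outside $\Bc_4$, the obstacles do not depend on whether $\sa$ is present. Inside $\Bc^\circ_{20l_m-3}$, they do not depend on the choice between $\omega$ and $\omega'$. So Lemma~\ref{lem:memory} applies with $a=4$ and $s_i=20l_i-4$. It gives $|\psi_\sa(\omega)-\psi_\sa(\omega')|\le C\theta^m$.
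\end{proof}

Let $\mathcal O:=\{(\lambda,t):\lambda\in I^\circ,\ t>\chi(\lambda)-\delta\}$. This is an open subset of $\Rb^2$, because $\chi$ is continuous. For $(\lambda,t)\in\mathcal O$, put $B_0(\lambda,t):=1$ and
\[
B_m(\lambda,t):=\int z(\omega)^\lambda e^{-t\ell(\omega)}H(\omega)\,\nu^{\otimes m}(d\omega),\qquad m\ge1.
\]

\begin{proposition}\label{prop:r}
There is a real analytic function $r:\mathcal O\to(0,\infty)$ with $\partial_tr\le-r$, such that for each $(\lambda,t)\in\mathcal O$ we have $B_m(\lambda,t)\asymp r(\lambda,t)^m$, uniformly in $m$.
\end{proposition}
\begin{proof}
Define an operator on $\mathcal X$ by
\[
\Lc_{\lambda,t}f(\omega):=\int z(\sa)^\lambda e^{-t\ell(\sa)}\,e^{\lambda\psi_\sa(\omega)+g_\sa(\omega)}f(\sa\omega)\,\nu(d\sa).
\]
By \eqref{eq:piece}, the measure $z^\lambda e^{-t\ell}\nu$ is finite for $(\lambda,t)\in\mathcal O$. So Lemma~\ref{lem:rpf} applies, and we let $r(\lambda,t)$ be the eigenvalue that it provides. In $\Lc_{\lambda,t}^m1$ the ratios telescope, and one use of \eqref{eq:qm} gives $B_m\asymp\Lc^m_{\lambda,t}1\asymp r^m$.

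Since $\mathcal O$ is open, $\int z^\lambda e^{-t\ell}e^{\eps(|\log z|+\ell)}\,d\nu<\infty$ for some $\eps>0$. Also $\|f(\sa\,\cdot)\|\le\|f\|$. By Lemma~\ref{lem:holder}, expanding the exponentials in the two parameters gives a power series that converges in operator norm. Thus $\Lc_{\lambda,t}$ extends holomorphically to a complex neighbourhood of each point of $\mathcal O$.

A simple isolated eigenvalue of a holomorphic family is holomorphic, and a spectral gap persists under small perturbations \cite[Chapter VII, \S1]{Kato}. So for nearby real parameters the perturbed eigenvalue is the one of largest modulus, which is $r$. Hence $r$ is real analytic.

Finally, every letter has length at least $1$. So $r(\lambda,t+t')\le e^{-t'}r(\lambda,t)$ for $t'>0$, which gives $\partial_tr\le-r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
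We have already proved (ii) and $\lambda_c<0$. We prove (i) in Steps 1 and 2, and $\lambda_c>-1$ in Step 3.

\step{Step 1: $\chi$ is analytic.} Let $(\lambda,t)\in\mathcal O$. By \eqref{eq:piece}, the series $\sum_nq_n^0(\lambda)e^{-tn}$ converges, and $z^\lambda e^{-t\ell}$ has a finite positive integral under $\nu_{\rm h}$ and under $\nu_{\rm t}$. By \eqref{eq:renewal}, \eqref{eq:qm} and Proposition~\ref{prop:r},
\[
\sum_nq_n(\lambda)e^{-tn}<\infty\iff\sum_mB_m(\lambda,t)<\infty\iff r(\lambda,t)<1.
\]
The first series converges for $t>\chi(\lambda)$ and diverges for $t<\chi(\lambda)$. By continuity of $r$,
\begin{equation}\label{eq:implicit}
r(\lambda,\chi(\lambda))=1\quad\text{for all }\lambda\in I^\circ.
\end{equation}
Since $\partial_tr<0$, the analytic implicit function theorem shows that $\chi$ is real analytic on $I^\circ$. As $I$ was arbitrary, $\chi$ is real analytic on $(\lambda_c,\infty)$.

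\step{Step 2: Estimates up to constants.} Fix $\lambda\in I^\circ$ and write $\chi=\chi(\lambda)$. Put $b_0:=1$ and
\[
b_n:=e^{-\chi n}\sum_{m\ge1}\int\one\{\ell(\omega)=n\}\,z(\omega)^\lambda H(\omega)\,\nu^{\otimes m}(d\omega),\qquad n\ge1.
\]
Then $b_1>0$, and \eqref{eq:qm} gives $b_{n+n'}\ge c_1b_nb_{n'}$ for some $c_1>0$. By \eqref{eq:renewal}--\eqref{eq:piece}, for $n\ge2$,
\begin{equation}\label{eq:qb}
cb_{n-2}\le e^{-\chi n}q_n(\lambda)\le C+C\sum_{l,l'\ge1,\ l+l'\le n}e^{-\delta(l+l')}b_{n-l-l'}.
\end{equation}
The first inequality implies $\limsup b_n^{1/n}\le1$. Since $(c_1b_n)^j\le c_1b_{jn}$ for all $j\geq1$, it follows that $b_n\le1/c_1$.

For the lower bound, note that $B_m(\lambda,\chi)\asymp1$ by \eqref{eq:implicit}. A word of $n+1$ letters has length greater than $n$. Split it into its longest prefix of length $j\le n$, the next letter, and the remaining letters; the first and last parts may be empty. The middle letter has length greater than $n-j$. The remaining letters contribute a factor $B_m(\lambda,\chi)\le C$, where $m$ is determined by the prefix. By \eqref{eq:qm} and \eqref{eq:piece},
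\[
c\le B_{n+1}(\lambda,\chi)\le C\sum_{j=0}^nb_je^{-\delta(n-j)}.
\]
As $(b_j)$ is bounded, there is $j\in[n-C,n]$ with $b_j\ge c$. Hence $b_n\ge(c_1b_1)^{n-j}b_j\ge c$.

So $b_n\asymp1$, and \eqref{eq:qb} gives $q_n(\lambda)\asymp e^{\chi n}$. Since $Z_n$ is monotone in $n$, this proves \eqref{eq:utc} for all real $n\ge1$, with $\xi_3(k,\lambda)=-\chi(\lambda)/20$. This function is concave and analytic on $(\lambda_c,\infty)$. It is not affine, by the strict concavity on $(0,\infty)$ proved in \cite{Law98}. Hence it is strictly concave on the whole interval.

\step{Step 3: $\lambda_c>-1$.} Let $k=2$ and $\lambda_c<\lambda<0$, and choose $I$ with $\lambda\in I^\circ$. Put $N=20n+1$. Let $A$ be the union of two independent Brownian paths started from $\sigma_2$ and stopped on $S_N$. The words counted in $b_n$ describe disjoint events for these paths, on which $A$ avoids $S_{-3}$ and $4$ is a Harnack level. On these events $z(\omega)\ge Z_N^A(o_4)/(2M)$, by Lemma~\ref{lem:return}. Since $b_n\ge c$,
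\begin{equation}\label{eq:two}
e^{\chi n}\le C\,\Eb\big[Z_N^A(o_4)^\lambda;A\cap S_{-3}=\varnothing\big].
\end{equation}

One round trip of a single Brownian motion supplies both paths. Indeed, a motion started from $\sigma_N$ hits $S_{-3}$ before $S_{N+1}$ with probability at least $ce^{-N}$. On this event, take its part between the last visit to $S_N$ before $\tau_{-3}$ and the time $\tau_{-3}$, and reverse it. By reversibility of Brownian excursions, this is an excursion from $S_{-3}$ to $S_N$ in $U_{-3,N}$, with a rotation invariant law. From its first hit of $S_2$ on, it is a Brownian motion started from $\sigma_2$ and conditioned to reach $S_N$ before $S_{-3}$. After $\tau_{-3}$, the original motion hits $S_2$ with conditional law at least $c\sigma_2$, and its continuation to $S_N$ is the second path.

Apply Lemma~\ref{lem:zoom} with $N-4$ in place of $n$, and scale by $e^4$. It shows that the right side of \eqref{eq:two} is at most $Ce^N\Eb[Y^\lambda]$. Hence $\chi\le20$, that is, $\xi_3(2,\lambda)\ge-1$.

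Let $\alpha:=\partial_\lambda\xi_3(2,0)$. Since $\xi_3(2,0)=0$ and $\xi_3(2,1)=1$, strict concavity gives $\alpha>1$. Concavity also gives $-1\le\xi_3(2,\lambda)\le\alpha\lambda$ for all $\lambda\in(\lambda_c,0)$. Therefore $\lambda_c\ge-1/\alpha>-1$.
\end{proof}

\appendix
\section{Proof of the spectral lemma}\label{app}
We use the cone method of Birkhoff \cite{Birk}. For non-zero $f,g$ in a closed convex cone $\Cc$ containing no line, Hilbert's projective distance is
\[
\Theta(f,g):=\inf\{\log(b/a):a,b>0,\ f-ag\in\Cc,\ bg-f\in\Cc\}.
\]
Birkhoff's theorem states that a linear map sending $\Cc\setminus\{0\}$ into a subset of $\Cc\setminus\{0\}$ of finite $\Theta$-diameter contracts $\Theta$ by a factor $\gamma<1$.

\begin{proof}[Proof of Lemma~\ref{lem:rpf}]
For $K>0$, let
\[
\Cc_K:=\{f\in\mathcal X:0\le f(\omega)\le e^{Kd(\omega,\omega')}f(\omega')\text{ for all }\omega\ne\omega'\}.
\]
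Since $d(\sa\omega,\sa\omega')=\theta d(\omega,\omega')$, we can fix $K\ge2$ so large that $\Lc\Cc_K\subseteq\Cc_{K-1}$. Let $\Theta$ refer to the cone $\Cc_K$.

Let $f\in\Cc_{K-1}$ with $\sup f=1$, so that $\inf f\ge e^{-K}$. Writing $d=d(\omega,\omega')$, we have
\[
e^{-K}d\le e^{Kd}f(\omega')-f(\omega)\le2(e^{Kd}-1).
\]
Hence $f-\eps$ and $2-f$ belong to $\Cc_K$, for some $\eps=\eps(K)>0$. So $\Theta(f,1)\le\log(2/\eps)$, and Birkhoff's theorem applies to $\Lc$.

Fix $\omega_0\in\Omega$. Every $f\in\Cc_K$ satisfies $\|f\|\le Cf(\omega_0)$. Applying this to $f-ag$, we see that $\|f-g\|\le C\Theta(f,g)$ whenever $f,g\in\Cc_K$ and $f(\omega_0)=g(\omega_0)=1$. Thus, for non-zero $f\in\Cc_K$, the functions $\Lc^mf/\Lc^mf(\omega_0)$ converge in norm, with error $O(\gamma^m)$, to a limit $h\in\Cc_K$ that does not depend on $f$. It satisfies $\Lc h=rh$ with $r=\Lc h(\omega_0)$.

It follows that $\Lc^{m+1}f(\omega_0)/\Lc^mf(\omega_0)=r(1+O(\gamma^m))$. Multiplying these positive ratios, we find a number $\pi(f)\in(0,Cf(\omega_0)]$ such that
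\[
\|r^{-m}\Lc^mf-\pi(f)h\|\le C\gamma^mf(\omega_0).
\]
Every real $f\in\mathcal X$ is the difference of $f+2\|f\|$ and $2\|f\|$, both of which lie in $\Cc_K$. The lemma follows by linearity.
\end{proof}

\end{document}
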